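\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathtt{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{\bf A Short Proof of the Growing Theorem\\ for Self-Similar Markov Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

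\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textit{Why does a growing self-similar Markov tree never jump?}\end{center}
Curien, Fleurat and Twigt showed that, under a condition on the splitting measure, self-similar Markov trees with different initial decorations fit into one continuous increasing Markov process. The hard part of their proof is continuity at the ends of the branches, where the decoration vanishes. We obtain it from a first moment bound: for two ordered decorations, the difference of their $p$-th powers is a supermartingale, and we compare two values of $p$. The trees are then drawn, all at once, inside a single tree of half-lines.
\end{abstract}

\section{Introduction}

\paragraph{Self-similar Markov trees.} A self-similar Markov tree (ssMt), in the sense of Bertoin, Curien and Riera \cite{BCR}, is a random compact real tree carrying a non-negative function called its decoration. It records the genealogy of particles whose labels move as positive self-similar Markov processes (pssMp). At rate $x^{-\alpha}\bXi(\dd\y)$, a particle labelled $x$ takes the label $xy_0$ and has children labelled $xy_1,xy_2,\dots$ The basic examples are the Brownian and stable trees, in which each point is decorated by the mass above it. We write $\Q_x$ for the law of the tree whose root has decoration $x$.

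\subsection{The growing theorem}

\paragraph{Growing condition.} Curien, Fleurat and Twigt \cite{CFT} call the pair $(\bXi;\alpha)$ \textbf{growing} when a sufficiently regular group of maps $(G_x)_{x>0}$ sends $\bXi$ to $x^{-\alpha}\bXi$ and makes $xG_x(\y)$ non-decreasing in $x$. One Poisson measure can then drive the splittings of particles of all sizes, and it keeps them ordered. We give a simpler proof of their main result.

\begin{theorem}[Growing theorem of \cite{CFT}, informal]\label{thm:informal}
If $(\bXi;\alpha)$ is growing, there is a continuous non-decreasing process of decorated trees $(\T_x)_{x>0}$ in which $\T_x$ has law $\Q_x$. For $x'<x$, one passes from $\T_{x'}$ to $\T_x$ by raising the decoration and grafting independent ssMt at countably many points.
\end{theorem}

The precise version is Theorem~\ref{thm:main}. Two comments on its scope are in order.
\begin{itemize}
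\item We prove all five conclusions of \cite[Theorem 3]{CFT}. As in that paper, the main text makes a second moment assumption on the jumps, which the appendix removes.
\item We spell out two points in the statement. Particles must be able to have children. Also, a child with label $0$ counts as a branch of length $0$ on which one may graft; this matters only if $G$ can turn a zero coordinate into a positive one. Section~\ref{sec:provisos} shows that the statement can fail without either of them.
\end{itemize}

\paragraph{Idea of the proof.} Along a branch, the decorations $X^{(x)}$ solve one stochastic differential equation (SDE) from different starting points. Its coefficients are Lipschitz away from $0$. A discontinuity in $x$ can therefore arise only if two nearby solutions come close to $0$ and then separate. Now $(X^{(x)})^p-(X^{(x')})^p$ is a non-negative supermartingale, both for $p=\alpha$ and for some $p=\gamma>\alpha$. Below the level $\varepsilon$, the second is smaller than the first by a factor of order $\varepsilon^{\gamma-\alpha}$. Hence
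\[
\PP\big(X^{(x')}\text{ and }X^{(x)}\text{ go below }\varepsilon\text{, then separate}\big)\leq C\varepsilon^{\gamma-\alpha}\,(x^\alpha-x'^\alpha).
\]
These bounds telescope along any subdivision of an interval of starting points, and it remains to let $\varepsilon\to0$.

\subsection{Earlier work}

The coupling itself is that of \cite{CFT}. We also owe to that paper the SDE \eqref{eq:sde}, the argument giving $\alpha<\gamma$, and the idea of deducing the continuity of the tree from that of finitely many branches. None of its results is used without proof. Our proof differs in three places.
\begin{itemize}
\item \textbf{Absorption at $0$.} In \cite[Proposition 2.4]{CFT}, discontinuities are detected by an auxiliary solution which is restarted whenever it gets small, and a renewal estimate controls its excursions. This is combined with Kolmogorov's criterion. Restarting arguments of the same kind were used for Bessel-type flows in \cite{BSM,MSY}. Here Lemma~\ref{lem:key} and a union bound replace all of this. Monotonicity and moments were used in \cite[Lemma 3.1]{V} to get continuity of Bessel hitting times at a \emph{fixed} starting point. Comparing two exponents is what handles all starting points together.
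\item \textbf{Law and measurability.} We build the driving noise out of the Lamperti representation, in the spirit of the SDE approach to pssMp of \cite{DB}. One formula then identifies the law of the solution and shows that the solution determines its noise. Monotonicity comes from the classical linearization trick \cite[Chapter V]{P} instead of Tanaka's formula.
\item \textbf{From a branch to the tree.} We index branches by atoms of the noise, rather than by their rank in a reference tree $\T_{x_0}$. This treats all $x>0$ together and allows ties between labels.
\end{itemize}
We know of no other proof of Theorem~\ref{thm:informal}. For the Brownian tree, a different nested coupling is constructed in \cite{CCFT}.

\tableofcontents

\section{Growing a branch}

We recall the law of a single branch and the growing condition, and then prove the theorem for one branch.

\subsection{Decoration and reproduction}\label{sec:lamperti}

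Let $\mathcal E$ be the set of sequences $\y=(y_0,y_1,\dots)$ with $y_0>0$ and $y_1\geq y_2\geq\cdots\to0$. Fix $\mathrm a\in\R$, $\sigma^2\geq0$, $\alpha>0$ and a \textbf{splitting measure} $\bXi$ on $\mathcal E$. This means that $\bXi$ integrates $1\wedge(\log y_0)^2$, that $\bXi(y_1>r)<\infty$ for $r>0$, and that the trivial splitting $(1,0,0,\dots)$ has no mass. We suppose that $\bXi(y_1>0)>0$ and, until Section~\ref{sec:heavy}, that
\begin{equation}\label{eq:second}
\int(y_0-1)^2\,\bXi(\dd\y)<\infty.
\end{equation}
For $p\geq 0$, set
\[
\psi(p)=\frac{\sigma^2p^2}{2}+\mathrm ap+\int\big(y_0^p-1-p\log y_0\,\one_{|\log y_0|\leq1}\big)\bXi(\dd\y),
\]
and for $p>0$ let $\kappa(p)=\psi(p)+\int\sum_{i\geq1}y_i^p\,\bXi(\dd\y)$. The \textbf{(sub)criticality} assumption of \cite{CFT} provides $\gamma>0$, fixed from now on, such that
\begin{equation}\label{eq:crit}
\kappa(\gamma)\leq0\qquad\text{and}\qquad\kappa(\gamma_1)<\infty\ \text{ for some }\gamma_1>\gamma.
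\end{equation}
In particular $\int y_1^\gamma\,\bXi(\dd\y)<\infty$ and $\psi(\gamma)<0$.

A \textbf{noise} is a pair made of a Brownian motion with variance $\sigma^2t$ (identically zero if $\sigma=0$) and an independent Poisson measure on $\R_+\times\mathcal E$ with intensity $\dd t\,\bXi(\dd\y)$. Given a noise $(W,M)$, let $\xi$ be the L\'evy process with Brownian part $W$, with a jump $\log y_0$ at each atom $(s,\y)$ of $M$, and with $\E[\e^{p\xi_s}]=\e^{s\psi(p)}$. It drifts to $-\infty$. For $x>0$, put
\[
Z_s=x\e^{\xi_s},\qquad \vartheta(s)=\int_0^sZ_r^\alpha\,\dd r,\qquad z=\vartheta(\infty)<\infty.
\]
The \textbf{decoration} $X$ is defined by $X_{\vartheta(s)}=Z_s$, and by $X_t=0$ for $t\geq z$. Note that $X_{z-}=0$. The \textbf{reproduction} $\eta$ is the point measure with one atom $(\vartheta(s),Z_{s-}y_i)$ for each atom $(s,\y)$ of $M$ and each $i\geq1$ such that $y_i>0$. The law of $(X,\eta)$ is denoted by $P_x$.

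\subsection{The growing condition}

\begin{definition}[{\cite[Definition 2.1]{CFT}}]\label{def:growing}
The pair $(\bXi;\alpha)$ is \textbf{growing} if there are a measurable set $\mathcal E_0\subset\mathcal E$ carrying $\bXi$ and maps $G_v=(G_v^{(i)})_{i\geq0}:\mathcal E_0\to\mathcal E_0$, for $v>0$, with the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item $G_1$ is the identity and $G_v\circ G_{v'}=G_{vv'}$.
\item The image of $\bXi$ under $G_v$ is $v^{-\alpha}\bXi$.
\item $\Gamma_i(v,\y):=vG_v^{(i)}(\y)$ is non-decreasing in $v$ for every $i\geq0$.
\item Each $\Gamma_i$ is continuous. Moreover, with $h(v,\y):=\Gamma_0(v,\y)-v$, for every compact $K\subset(0,\infty)$ there is $C_K<\infty$ such that
\[
\int\big(h(v,\y)-h(v',\y)\big)^2\,\bXi(\dd\y)\leq C_K(v-v')^2,\qquad v,v'\in K.
\]
\end{enumerate}
\end{definition}

We assume this from now on, and we set $\Gamma_i(0,\y)=0$.

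\begin{lemma}[Two exponents]\label{lem:exponents}
We have $\alpha<\gamma$ and $\psi(\alpha)<0$. For $\bXi$-almost every $\y$, the functions $\Gamma_i(\cdot,\y)$, $i\geq1$, are continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
By (G2) we have $r^\alpha\bXi(y_1>r)=\bXi(\Gamma_1(1/r,\cdot)>1)$. This is non-increasing in $r$ by (G3), and it is not identically zero. So $\bXi(y_1>r)\geq cr^{-\alpha}$ for some $c>0$ and all small $r$, and the integrability of $y_1^\gamma$ forces $\gamma>\alpha$. Convexity then gives $\psi(\alpha)<0$. Finally, as $v\downarrow0$,
\[
\int\Gamma_1(v,\y)^\gamma\,\bXi(\dd\y)=v^{\gamma-\alpha}\int y_1^\gamma\,\bXi(\dd\y)\longrightarrow0.
\]
Hence the monotone limit $\Gamma_1(0+,\y)$ vanishes almost everywhere. It remains to note that $\Gamma_i\leq\Gamma_1$ for $i\geq1$.
\end{proof}

\subsection{The coupling along one branch}

Let $\omega=(B,N)$ be a noise, with completed filtration $(\mathcal F_t)$. We write $\omega|_\tau$ for its restriction to $[0,\tau)$, the value of $\tau$ included, and $\theta_\tau\omega$ for its increments after time $\tau$. If $\tau$ is a finite stopping time, then $\theta_\tau\omega$ is a noise independent of $\mathcal F_\tau$. The supremum norm is denoted by $\|\cdot\|$.

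\begin{theorem}[One branch]\label{thm:branch}
There are c\`adl\`ag paths $X^{(x)}$ and times $z^{(x)}$, jointly measurable in $x\geq0$ and $\omega$, with $X^{(0)}=0$ and $z^{(0)}=0$, and with the following properties. Let $\eta^{(x)}$ have an atom $(t,\Gamma_i(X^{(x)}_{t-},\y))$ for each atom $(t,\y)$ of $N$ and each $i\geq1$ for which the second entry is positive.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Law.} For each $x>0$, the pair $(X^{(x)},\eta^{(x)})$ has law $P_x$. Almost surely, $X^{(x)}$ jumps only at atoms of $N$, and $N$ has no atom at time $z^{(x)}$.
\item \textbf{Monotonicity and continuity.} Almost surely, $x\mapsto X^{(x)}$ and $x\mapsto z^{(x)}$ are non-decreasing and continuous on $[0,\infty)$, the former for $\|\cdot\|$. For all $x$, both $X^{(x)}_t$ and $X^{(x)}_{t-}$ are positive if $t<z^{(x)}$ and zero otherwise.
\item \textbf{Measurability.} There is a measurable map $\mathcal R$ such that $\omega|_{z^{(x)}}=\mathcal R(X^{(x)},\eta^{(x)})$ a.s., for each $x>0$. Conversely, for any random time $\tau$, the restrictions of all the $X^{(x)}$ to $[0,\tau)$ are a.s.\ measurable functions of $\omega|_\tau$.
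\item \textbf{Markov property.} For each $x$ and each finite stopping time $\tau$, a.s.\ $X^{(x)}_{\tau+\cdot}[\omega]=X^{(w)}[\theta_\tau\omega]$, where $w=X^{(x)}_\tau[\omega]$.
\end{enumerate}
\end{theorem}

We use two textbook facts. First, a continuous local martingale with bracket $\sigma^2t$ and a point process with compensator $\dd t\,\bXi(\dd\y)$, in the same filtration, form a noise \cite[Theorem II.6.3]{IW}. Second, consider an SDE driven by a compensated noise whose coefficients are Lipschitz, the jump coefficient being seen as a map into $L^2(\bXi)$. It has a strong solution $Y^{(x)}$ from each $x$, which is pathwise unique up to any stopping time \cite[Theorem IV.9.1]{IW}. By the inequalities of Doob and Gr\"onwall,
\begin{equation}\label{eq:L2}
\E\Big[\sup_{s\leq t}\big(Y^{(x)}_s-Y^{(x')}_s\big)^2\Big]\leq C_t\,(x-x')^2.
\end{equation}
The proof of Theorem~\ref{thm:branch} takes four steps.

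\paragraph{Step 1: Reading the noise off the branch.} Let $\tilde N$ be the compensated Poisson measure. Following \cite{CFT}, consider
\begin{equation}\label{eq:sde}
\dd X_t=\psi(1)X_t^{1-\alpha}\,\dd t+X_t^{1-\alpha/2}\,\dd B_t+\int h(X_{t-},\y)\,\tilde N(\dd t,\dd\y).
\end{equation}
Let $\pi_n$ be the projection of $\R$ onto $[1/n,n]$. Composing the three coefficients with $\pi_n$ makes them Lipschitz, by \eqref{eq:second} and (G4). We call the result the \emph{truncated equation}. For $x>0$, let $X^{(x)}$ agree, for every $n$, with the truncated solution from $x$ up to and including its exit time from $[1/n,n]$. Let $z^{(x)}$ be the limit of these exit times, and put $X^{(x)}=0$ from then on. By uniqueness, after a finite stopping time $\tau$ the process continues as the solution started from $X^{(x)}_\tau$ and driven by $\theta_\tau\omega$.

To find its law, take the pair $(X,\eta)$ built from $(W,M)$ in Section~\ref{sec:lamperti}, and \emph{define}
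\begin{equation}\label{eq:read}
B_{\vartheta(s)}=\int_0^sZ_r^{\alpha/2}\,\dd W_r,\qquad N=\sum_{(s,\y)\in M}\delta_{(\vartheta(s),\,G_{1/Z_{s-}}(\y))}.
\end{equation}
In the time-changed filtration, $B$ (stopped at $z$) is a continuous local martingale with bracket $\sigma^2(t\wedge z)$. By (G2), the compensator of $N$ is
\[
\one_{t<z}\,X_t^{-\alpha}\,\dd t\;(G_{1/X_t})_\sharp\bXi=\one_{t<z}\,\dd t\;\bXi.
\]
Appending an independent noise at time $z$ therefore produces a noise $\omega$, which has no atom at $z$. It\^o's formula gives
\[
\dd Z_s=Z_{s-}\Big(\psi(1)\,\dd s+\dd W_s+\int(y_0-1)\,\tilde M(\dd s,\dd\y)\Big).
\]
By (G1), the time change turns this into \eqref{eq:sde} on $[0,z)$. Uniqueness now yields $(X,\eta)=(X^{(x)},\eta^{(x)})[\omega]$, which proves (i).

The pair $(X,\eta)$ determines $x$, the clock $\vartheta^{-1}(t)=\int_0^tX_r^{-\alpha}\dd r$, and hence $\xi$, $M$ and $W$. So \eqref{eq:read} also provides the map $\mathcal R$ of (iii). The same map serves for all $x$, since $x$ enters \eqref{eq:read} only through explicit scale factors.

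\paragraph{Step 2: Monotonicity.}

\begin{lemma}[Away from zero]\label{lem:local}
Fix $n$, and let $Y^{(x)}$ solve the truncated equation. If $x'<x$, then a.s.\ $Y^{(x')}\leq Y^{(x)}$. If $x_0<\dots<x_k$ is the regular subdivision of a fixed interval, then
\[
\max_{1\leq j\leq k}\ \sup_{t\leq n}\big(Y_t^{(x_j)}-Y_t^{(x_{j-1})}\big)\xrightarrow[k\to\infty]{}0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
The difference $U=Y^{(x)}-Y^{(x')}$ satisfies $\dd U_t=U_{t-}\dd L_t$. Here $L$ is the semimartingale whose coefficients are the difference quotients of the truncated coefficients between $Y^{(x')}_{t-}$ and $Y^{(x)}_{t-}$, with $0/0=0$. It is well defined by the Lipschitz property. The map
\[
v\longmapsto v+h(\pi_nv,\y)=(v-\pi_nv)+\Gamma_0(\pi_nv,\y)
\]
is non-decreasing, so the jumps of $L$ are at least $-1$. Its stochastic exponential $U/U_0$ is therefore non-negative. For the second claim, \eqref{eq:L2} bounds the second moment of the maximum by $k\cdot O(k^{-2})$.
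\end{proof}

It follows that $X^{(x')}\leq X^{(x)}$ before $z^{(x')}\wedge z^{(x)}$. A solution tends to $0$ at its absorption time and is bounded away from $0$ on every earlier compact interval. Hence a.s.\ $z^{(x')}\leq z^{(x)}$, and $X^{(x')}\leq X^{(x)}$ at all times.

\paragraph{Step 3: Two supermartingales.} For $0<x'<x$, put
\[
D_p(t)=\big(X_t^{(x)}\big)^p-\big(X_t^{(x')}\big)^p,\qquad
\Delta_\tau(x',x)=\max\Big\{\sup_{t\geq\tau}D_\gamma(t),\ \big(z^{(x)}-z^{(x')}\big)^{\gamma/\alpha}\Big\}.
\]

\begin{lemma}[Near zero]\label{lem:key}
There is $C<\infty$ such that, for all $0<x'<x$, all $\varepsilon,\delta>0$ and every stopping time $\tau\leq z^{(x')}$,
\[
\PP\big(X^{(x)}_\tau\leq\varepsilon,\ \Delta_\tau(x',x)>\delta\big)\leq C\delta^{-1}\varepsilon^{\gamma-\alpha}\,(x^\alpha-x'^\alpha).
\]
\end{lemma}

\begin{proof}
Let $p\in\{\alpha,\gamma\}$, so that $\psi(p)<0$, and let $\varphi(v)=v^{p-\alpha}\one_{v>0}$. Under $P_x$, the integral $\int_0^\infty\varphi(X_t)\dd t=\int_0^\infty Z_s^p\,\dd s$ has mean $x^p/|\psi(p)|$. Applying the Markov property to each of the two solutions, we get
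\[
D_p(t)=|\psi(p)|\;\E\Big[\int_t^\infty\big(\varphi(X_s^{(x)})-\varphi(X_s^{(x')})\big)\dd s\ \Big|\ \mathcal F_t\Big].
\]
The integrand is non-negative because $\varphi$ is non-decreasing. So $D_\alpha$ and $D_\gamma$ are non-negative supermartingales.

On the event $A=\{X^{(x)}_\tau\leq\varepsilon\}$, the mean value theorem gives $D_\gamma(\tau)\leq\frac\gamma\alpha\varepsilon^{\gamma-\alpha}D_\alpha(\tau)$. By optional stopping,
\[
\E[D_\gamma(\tau)\one_A]\leq\tfrac\gamma\alpha\,\varepsilon^{\gamma-\alpha}(x^\alpha-x'^\alpha).
\]
This controls both terms of $\Delta_\tau$. For the first, the maximal inequality gives
\[
\delta\,\PP\Big(A,\ \sup_{t\geq\tau}D_\gamma(t)>\delta\Big)\leq\E[D_\gamma(\tau)\one_A].
\]
For the second, note that $D_\gamma=(X^{(x)})^\gamma$ at time $z^{(x')}$. The Markov property at that time and scaling give
\[
\E\big[(z^{(x)}-z^{(x')})^{\gamma/\alpha}\one_A\big]=m\,\E\big[D_\gamma(z^{(x')})\one_A\big]\leq m\,\E[D_\gamma(\tau)\one_A],
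\]
where $m=\E[(\int_0^\infty\e^{\alpha\xi_s}\dd s)^{\gamma/\alpha}]$. By Minkowski's inequality, $m^{\alpha/\gamma}\leq\int_0^\infty\e^{s\psi(\gamma)\alpha/\gamma}\dd s<\infty$. Markov's inequality completes the proof.
\end{proof}

\paragraph{Step 4: Continuity.} Let $x_0<\dots<x_k$ be the regular subdivision of an interval $[x_-,x_+]$ with positive rational endpoints. Fix $\delta>0$ and $n>1/x_-$. Let $\tau_j$ be the first time at which $X^{(x_{j-1})}$ goes below $1/n$, and let
\[
\Omega_n=\big\{\|X^{(x_+)}\|\leq n,\ z^{(x_+)}\leq n\big\}.
\]
On $\Omega_n$, monotonicity shows that $\tau_j\leq n$, and that $X^{(x_{j-1})}$ and $X^{(x_j)}$ agree with the truncated solutions on $[0,\tau_j]$. By Lemma~\ref{lem:local}, outside an event of probability $\PP(\Omega_n^c)+o(1)$ as $k\to\infty$, we have for every $j$
\[
X^{(x_j)}_{\tau_j}\leq 2/n\qquad\text{and}\qquad (X^{(x_j)})^\gamma-(X^{(x_{j-1})})^\gamma\leq\delta\ \text{ on }[0,\tau_j].
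\]
Apply Lemma~\ref{lem:key} at the times $\tau_j$ and sum over $j$. The sum telescopes, and
\[
\limsup_{k\to\infty}\PP\Big(\max_j\Delta_0(x_{j-1},x_j)>\delta\Big)\leq\PP(\Omega_n^c)+C\delta^{-1}(2/n)^{\gamma-\alpha}x_+^\alpha .
\]
The right side tends to $0$ as $n\to\infty$. So the maximum tends to $0$ in probability, hence a.s.\ along a subsequence. By monotonicity, $q\mapsto(X^{(q)},z^{(q)})$ is then a.s.\ uniformly continuous on the rationals of $[x_-,x_+]$. By scaling and monotonicity, it a.s.\ tends to $(0,0)$ as $q\downarrow0$.

Extend this map by continuity to $[0,\infty)$. The extension is jointly measurable. For each fixed $x$ it agrees a.s.\ with the solution from $x$, which lies between the solutions from rationals on either side. So (i), (iv) and the first half of (iii) hold for it, by Step 1. The last assertion of (ii) follows by letting rationals increase to $x$. Finally, for rational $q$ and $t$, the variable $X^{(q)}_t$ is a.s.\ a measurable function of the noise on $[0,t]$. These countably many variables, taken with $t<\tau$, determine all the paths on $[0,\tau)$. This gives the second half of (iii) and proves Theorem~\ref{thm:branch}.\qed

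\section{Growing the tree}

We now run Theorem~\ref{thm:branch} on every branch, after recalling how a ssMt is assembled.

\subsection{Background on ssMt}\label{sec:background}

We follow \cite[Chapters 1 and 2]{BCR}. Individuals are indexed by the Ulam tree. Each individual $u$ carries a \emph{block} $(f_u,\eta_u)$ with lifetime $z_u$, and the block of the ancestor has law $P_x$. The atoms $(t,v)$ of $\eta_u$ are ranked co-lexicographically: by decreasing $v$, then by time, and then by the index $i$ of Section~\ref{sec:lamperti}. The $j$-th atom $(t,v)$ gives a child $uj$, born at time $t$, whose block is conditionally independent with law $P_v$. Unused indices are called fictitious.

Glue the origin of each segment $[0,z_{uj}]$ to the segment $[0,z_u]$ at the birth time of $uj$. The completion is a rooted real tree $T$. The decoration $g$ at a point is the largest of the values $f_u(t-)\vee f_u(t)$ glued there, or $0$ if there is none. Almost surely,
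\begin{equation}\label{eq:compact}
T\text{ is compact, and for every }\varepsilon>0\text{ only finitely many }u\text{ have }\|f_u\|>\varepsilon.
\end{equation}
This belongs to the construction of ssMt, which the growing theorem presupposes; see \cite[Proposition 2.10]{BCR}, and \cite[Section 2.2]{CHQ} for the critical case. It implies that the hypograph $\{(p,r):0\leq r\leq g(p)\}$ is compact, and is the closure of the union of the hypographs of the $f_u$.

The law of $\T=(T,g)$, up to isomorphism, is $\Q_x$. We write $\T'\subset\T$ when $\T'$ is realized by a subtree of $T$ containing the root, with a smaller decoration. When two decorated trees lie in one space and share their root, their Gromov--hypograph distance $d_{\mathbb H}$ is at most the Hausdorff distance between their hypographs, for the maximum metric on the product with $\R_+$.

Let $p(u)$ be the end of the segment $u$, or the root if $u$ is fictitious. The tree marked by these points, again up to isomorphism, is denoted by $\T^\bullet$ and has law $\Q_x^\bullet$. It determines the blocks: the segment $uj$ is the geodesic from the segment $u$ to $p(uj)$, and $f_u$ is given by the right limits of $g$ along the segment $u$. Being the inverse of a Borel injection, this reconstruction is measurable by the Lusin--Souslin theorem.

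Finally, a \textbf{bud} is a splitting $\y$ on some branch together with an index $i\geq1$ such that $y_i=0$. We view it as a child with label $0$, whose branch is reduced to the point where the splitting occurs.

\subsection{Construction of the nested trees}

\begin{theorem}[Growing theorem]\label{thm:main}
Let $(\mathrm a,\sigma^2,\bXi;\alpha)$ be as in Section~\ref{sec:lamperti}, with $(\bXi;\alpha)$ growing. There are marked decorated trees $(\T_x^\bullet)_{x>0}$, on one probability space, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Law.} Each $\T_x^\bullet$ has law $\Q_x^\bullet$.
\item \textbf{Continuity.} Almost surely, $x\mapsto\T_x$ is continuous for $d_{\mathbb H}$.
\item \textbf{Monotonicity.} Almost surely, $\T_{x'}\subset\T_x$ for all $x'\leq x$.
\item \textbf{Measurability backward.} If $x'\leq x$, then $\T_{x'}^\bullet$ is a.s.\ a measurable function of $\T_x^\bullet$.
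\item \textbf{Markov forward.} If $x'\leq x$, the restriction of $g_x$ to $T_{x'}$ is a.s.\ a measurable function of $\T_{x'}^\bullet$, and so are the following weights.
\begin{itemize}
\item The end $p_{x'}(u)$ of a non-fictitious branch has weight $g_x(p_{x'}(u))$.
\item A bud $(\y,i)$ has weight $vG^{(i)}_{v/v'}(\y)$, where $v'$ and $v$ are the limits of $g_{x'}$ and $g_x$ just before the splitting.
\end{itemize}
Given $\T_{x'}^\bullet$, one obtains $\T_x^\bullet$ by updating the decoration, grafting an independent tree of law $\Q_w^\bullet$ at each end or bud of weight $w>0$, and ranking the branches co-lexicographically.
\end{enumerate}
\end{theorem}

If the maps $G_v$ keep zero coordinates equal to zero, as the explicit families of \cite{CFT} do, then all buds have weight $0$ and can be ignored.

\begin{proof}
We first build a tree that does not depend on $x$. The measure $\bXi$ is $\sigma$-finite, and infinite by (G2), so we can partition $\mathcal E_0$ into sets $E_1,E_2,\dots$ of finite positive mass. Let $\V$ be the set of finite words over the alphabet $\N^3$, where $\N=\{1,2,\dots\}$. Give each $u\in\V$ a half-line $\{u\}\times\R_+$ and an independent noise $\omega_u=(B_u,N_u)$. For a letter $j=(k,m,i)$, let $(t_{uj},\y_{uj})$ be the $m$-th atom of $N_u$, in order of time, whose mark lies in $E_k$. Glue $(uj,0)$ to $(u,t_{uj})$, and let $\mathcal T$ be the completion of the resulting real tree.

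For all $x>0$, define labels recursively by $\chi_\varnothing(x)=x$ and, with $j=(k,m,i)$,
\[
(f_u^x,z_u^x)=\big(X^{(\chi_u(x))},z^{(\chi_u(x))}\big)[\omega_u],\qquad
\chi_{uj}(x)=\Gamma_i\big(f_u^x(t_{uj}-),\y_{uj}\big).
\]
The label $\chi_u(x)$ is independent of $\omega_u$, so the assertions of Theorem~\ref{thm:branch} about a fixed starting point apply to it. Say that $uj$ is \emph{reached} at level $x$ if $t_{uj}<z_u^x$; the empty word is always reached. A word that is not reached has label $0$. The reached words with label $0$ are the buds. Let $H_x$ be the closure in $\mathcal T\times\R_+$ of
\begin{equation}\label{eq:hyp}
\big\{((u,t),r):\ u\text{ reached at level }x,\ \ 0\leq t\leq z_u^x,\ \ 0\leq r\leq f_u^x(t)\big\},
\end{equation}
and let $\T_x=(T_x,g_x)$ be the decorated subtree of $\mathcal T$ with hypograph $H_x$.

\smallskip\noindent\textbf{Law.} Given the noises of the earlier generations, the words of one generation that have a positive label carry independent blocks with laws $P_{\chi_u(x)}$. Their co-lexicographical ranks depend only on the earlier generations. After ranking, we therefore have the blocks of Section~\ref{sec:background}. Marking the ends $(u,z_u^x)$ in that order defines $\T_x^\bullet$ and proves (i).

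\smallskip\noindent\textbf{Monotonicity.} By Theorem~\ref{thm:branch}(ii), Lemma~\ref{lem:exponents} and induction, a.s.\ all the $\chi_u(x)$, $f_u^x$ and $z_u^x$ are continuous and non-decreasing in $x$. Hence $H_x$ increases with $x$. Since \eqref{eq:compact} holds a.s.\ at every integer level, it holds at all levels. This proves (iii).

\smallskip\noindent\textbf{Continuity.} Fix an integer $b$. Let $F\subset\V$ be finite, non-empty and closed under taking prefixes, and let $\mathcal T_F$ be the union of its half-lines. By \eqref{eq:compact} and Dini's theorem,
\[
\varepsilon_F:=\max\Big\{\sup_{p\in T_b}d(p,\mathcal T_F),\ \sup_{u\notin F}\|f_u^b\|\Big\}\longrightarrow0\qquad\text{as }F\uparrow\V.
\]
For $x'\leq x\leq b$, take a point $((u,t),r)$ of \eqref{eq:hyp}. Lower $r$ to $r\wedge f_u^{x'}(t)$, and move $(u,t)$ towards the root until it lies in $T_{x'}$. The resulting point is in $H_{x'}$. The path travelled has length at most $\varepsilon_F$ outside $\mathcal T_F$, and at most $z_{u'}^x-z_{u'}^{x'}$ on each half-line $u'$. Therefore
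\[
d_{\mathbb H}(\T_{x'},\T_x)\leq\varepsilon_F+\sum_{u\in F}\Big(\|f_u^x-f_u^{x'}\|+z_u^x-z_u^{x'}\Big),
\]
and (ii) follows.

\smallskip\noindent\textbf{Measurability.} Let $\mathcal G_x$ be the completed $\sigma$-field generated by the stopped noises $\omega_u|_{z_u^x}$, $u\in\V$. If $x'\leq x$, then $z_u^{x'}\leq z_u^x$. So $\T_{x'}^\bullet$ is $\mathcal G_x$-measurable, by Theorem~\ref{thm:branch}(iii) and induction on generations. Conversely, $\T_x^\bullet$ determines its ranked blocks. Applying $\mathcal R$ to a block gives its stopped noise. It also gives the letter $(k,m,i)$ of each of its children, since $m$ depends only on the atoms up to the birth time. By induction, $\T_x^\bullet$ generates $\mathcal G_x$ up to null sets. This proves (iv).

\smallskip\noindent\textbf{Markov property.} Fix $x'\leq x$, and let ``reached'' refer to level $x'$. By Theorem~\ref{thm:branch}(iii) and induction, $\mathcal G_{x'}$ determines $\chi_u(x)$ and the restriction of $f_u^x$ to $[0,z_u^{x'})$, for every reached $u$. As $N_u$ has no atom at time $z_u^{x'}$, it also determines $w(u):=f_u^x(z_u^{x'})$, and hence $g_x$ on $T_{x'}$. If $\chi_u(x')>0$, then $w(u)$ is the value of $g_x$ at the end of the branch. If $u$ is a bud, then $w(u)=\Gamma_i(v,\y_u)$ and the splitting seen in $\T_{x'}$ is $\y=G_{v'}(\y_u)$. In both cases $w(u)$ is the weight in (v).

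Put $\omega_u'=\theta_{z_u^{x'}}\omega_u$ for all $u\in\V$. The label $\chi_u(x')$ depends only on the stopped noises of the strict ancestors of $u$, and given this label, $z_u^{x'}$ is a stopping time of $\omega_u$. Applying the strong Markov property one generation at a time, we see that the $\omega'_u$ are independent noises, jointly independent of $\mathcal G_{x'}$.

For a reached word $u$, let $\mathcal T^u$ consist of the half-line $\{u\}\times[z_u^{x'},\infty)$ and of everything that descends from it. This half-line carries $\omega_u'$. The other half-lines of $\mathcal T^u$ belong to words that are not reached, for which $\omega'$ and $\omega$ agree. Distinct reached words $u$ thus use disjoint subfamilies of $\omega'$. These subfamilies are selected in a $\mathcal G_{x'}$-measurable way: the first-generation words of $\mathcal T^u$ are the $u(k,m_k+m,i)$ for $(k,m,i)\in\N^3$, where $m_k=N_u([0,z_u^{x'})\times E_k)$. Given $\mathcal G_{x'}$, the $\mathcal T^u$ with their noises are therefore independent copies of $\mathcal T$ with its noises. Together with $T_{x'}$, they cover all the half-lines. By Theorem~\ref{thm:branch}(iv), the part of $\T_x$ in $\mathcal T^u$ is the tree that our construction draws in this copy from the initial label $w(u)$. If $w(u)>0$, it has law $\Q^\bullet_{w(u)}$ by (i), and otherwise it is a point. This proves (v).
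\end{proof}

\section{Appendix}

The proof above does not rely on this section, which concerns only the hypotheses.

\subsection{Without a second moment}\label{sec:heavy}

As in \cite[Section 6.1]{CFT}, drop \eqref{eq:second} and restrict the integral in (G4) to $\{|\log y_0|\leq1\}$. Theorems~\ref{thm:branch} and~\ref{thm:main} remain true. Only the truncated equation and Lemma~\ref{lem:local} need attention.

Pick $r_-\in(\e^{-1},1)$ and $r_+\in(1,\e)$ at which the monotone functions $r\mapsto\bXi(y_0<r)$ and $r\mapsto\bXi(y_0>r)$, respectively, are differentiable. Let $S=\{\y\in\mathcal E_0:r_-\leq y_0\leq r_+\}$, whose complement has finite mass. For $v>1$, (G3) gives
\[
G_v\{y_0>r_+\}\subset\{y_0>r_+/v\},\qquad G_{1/v}\{y_0<r_-\}\subset\{y_0<vr_-\}.
\]
Since $G_v$ multiplies the mass of a set by $v^\alpha$, it follows that $\bXi(S\triangle G_vS)=O(|v-1|)$ as $v\to1$.

In the $n$-th truncated equation, compensate only the atoms with mark in $G_{1/n}S$, and replace the drift $\psi(1)v^{1-\alpha}$ by
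\[
v^{1-\alpha}\Big(\mathrm a+\frac{\sigma^2}2+\int\big((y_0-1)\one_{\y\in G_{v/n}S}-\log y_0\,\one_{|\log y_0|\leq1}\big)\bXi(\dd\y)\Big).
\]
This is the drift that It\^o's formula produces in Step 1 for this choice of compensation, and the equations for different $n$ still agree on their common range. For $v\in[1/n,n]$, (G3) gives $y_0\leq\e n^2$ on $G_{v/n}S$. The bound on symmetric differences then shows that the drift is Lipschitz on $[1/n,n]$. Moreover $h(v,G_{1/n}\y)=nh(v/n,\y)$, so $v\mapsto h(v,\cdot)$ is Lipschitz from $[1/n,n]$ into $L^2(G_{1/n}S,\bXi)$.

The uncompensated atoms occur at a discrete set of times and are independent of the rest of the noise. Between two of them the equation is Lipschitz, and the proof of Lemma~\ref{lem:local} applies. Extending from the rationals as in Step 4, its solution is a non-decreasing function of the initial value, continuous for local uniform convergence in time. At each such atom we apply the continuous non-decreasing map $v\mapsto v+h(\pi_nv,\y)$. Composing finitely many of these maps gives existence, uniqueness and Lemma~\ref{lem:local}.

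\subsection{Two points in the statement}\label{sec:provisos}

\paragraph{Branching is needed.} Take $\bXi=0$, $\sigma=1$, $\mathrm a=-1/2$ and $\alpha=2$. Then \eqref{eq:crit} and (G1)--(G4) hold, and the tree is a segment decorated by a Brownian motion stopped at $0$. Suppose that a coupling as in Theorem~\ref{thm:main} exists. Let $I_j$ be the increments of the length along a subdivision of $[1,2]$. By (iv) and (v), given the past, $I_j$ is a multiple of a Brownian hitting time, whose tail is of order $t^{-1/2}$. So $\PP(I_j>1\mid\text{past})\geq c\,\E[I_j\wedge1\mid\text{past}]$ for a universal $c>0$. Summing up to the first $j$ with $I_j>1$ gives
\[
\PP\big(\max\nolimits_jI_j>1\big)\geq c\,\E\Big[1\wedge\sum\nolimits_jI_j\Big].
\]
The right side is positive and does not depend on the subdivision. This contradicts (ii).

\paragraph{Buds are needed.} Take $\sigma=0$, $\mathrm a=-1$ and $\alpha=1$. Let $\bXi$ be the image of Lebesgue measure on $(0,\infty)$ under
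\[
s\longmapsto\big(1,\ r,\ r(1-2r)^+,\ 0,\dots\big),\qquad r=\frac1{1+s},
\]
and let $G_v$ act by $s\mapsto vs$. Both $v/(1+vs)$ and $1-2/(1+vs)$ increase with $v$, so the pair is growing. Also \eqref{eq:crit} holds with $\gamma=3$. The splittings with exactly one child are those with $s\leq1$, and they have mass $1$. So along each branch, the points of degree $3$ accumulate at the end and nowhere else. Hence every end $p(u)$ is a leaf with infinitely many ancestors of degree $3$, whereas a point that is not a leaf has finitely many. Grafting only at the ends of the branches of $\T_{x'}$ would either add nothing or destroy the latter property. It therefore cannot produce a tree of law $\Q_x$ with $x>x'$, whatever the coupling.

\end{document}
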